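\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\hP}{\widehat\Psi}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\newcommand{\rep}[2]{#1^{\times #2}}
\newcommand{\lO}{\mathsf O}
\newcommand{\lI}{\mathsf I}
\newcommand{\lU}{\mathsf U}
\newcommand{\lV}{\mathsf V}
\newcommand{\tilezero}{\tikz[scale=.45,baseline=3pt]{\draw[gray](0,0)rectangle(1,1);\draw[thick](0,.5)arc(-90:0:.5);\draw[thick](.5,0)arc(180:90:.5);}}
\newcommand{\tileone}{\tikz[scale=.45,baseline=3pt]{\draw[gray](0,0)rectangle(1,1);\draw[thick](0,.5)arc(90:0:.5);\draw[thick](.5,1)arc(180:270:.5);}}

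\title[Integer roots of the FPL polynomials]{Integer roots and positivity for the polynomials counting Fully Packed Loop configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The number of Fully Packed Loop configurations whose matching consists of $t$ nested arches around a fixed matching $\pi$ is a polynomial $A_\pi(t)$. Fonseca and Nadeau conjectured that its real roots are negative integers $-p$, with explicit multiplicities $m_p(\pi)$. Fonseca proved that $A_\pi(-p)$ vanishes when $m_p(\pi)>0$ and factors when $m_p(\pi)=0$.

We extend this factorization to the first nonzero Taylor coefficient at $-p$, and deduce that every integer has exactly the conjectured multiplicity. When the loop weight $\tau$ is an indeterminate we obtain the whole conjecture; at $\tau=1$ the absence of non-integer real roots remains open. The proof uses a Littlewood--Richardson rule for the loop model on a rectangle. This rule also proves the conjecture that the homogeneous solution of the quantum Knizhnik--Zamolodchikov equation has nonnegative coefficients in $\tau$, and says what these coefficients count.
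\end{abstract}

\maketitle

\section*{Introduction}

The correspondence found by Razumov and Stroganov~\cite{RS} and proved by Cantini and Sportiello~\cite{CS} identifies two families of integers indexed by noncrossing matchings $\pi$. The first is the number $A_\pi$ of Fully Packed Loop (FPL) configurations with connectivity $\pi$. The second is the groundstate component $\psi_\pi$ of the $O(1)$ loop model. The quantum Knizhnik--Zamolodchikov (qKZ) equation deforms the latter into a polynomial $\psi_\pi(\tau)$ in the loop weight $\tau$.

Surrounding $\pi$ by $t$ nested arches gives polynomials $A_\pi(t)$ and $\psi_\pi(\tau,t)$, as predicted by Zuber~\cite{Zu} and shown in~\cite{CKLN,FZ}; see~\cite{Ai} for an extension. Fonseca and Nadeau~\cite{FN} proposed a description of the real roots of $A_\pi(t)$, in which $-p$ has multiplicity $m_p(\pi)$. They checked it for at most eight arches and against some explicit families. Fonseca~\cite{F} then computed the values at $t=-p$: they are zero if $m_p(\pi)>0$, and otherwise they are products $g_\alpha\psi_\beta$, where $g_\alpha=A_\alpha(-|\alpha|)$. This left open both the order of the zeros and the nonvanishing of $g_\alpha$, and we know of no later progress on either.

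\medskip

Here we settle both questions. We show that $-p$ has multiplicity exactly $m_p(\pi)$, by writing the first nonzero Taylor coefficient as an $m_p(\pi)$-fold integral of an outer factor times an inner factor, each of constant sign. Fonseca's factorization is the case with no integration.

To control the inner factor we prove a second conjecture: $\psi_\pi(\tau)$ has nonnegative coefficients. This was observed in~\cite{DZ1,KP} and is discussed in~\cite[Section 1.2]{DZ} and~\cite[Section 6]{ZJ}. We show that $\psi_\pi(\tau)$ counts certain tilings of a rectangle according to their number of loops. The outer factor gives a similar interpretation of $g_\pi(\tau)$, which answers a question of~\cite[Section 6.2]{F}. We do not prove that $A_\pi(t)$ has no non-integer real root.

Several ingredients come from earlier work. The expression of the qKZ solution by tilings of a rectangle was announced by Zinn-Justin~\cite{ZJ}. Our exchange of two rows is essentially the block operation of Peled and Romik~\cite{PR}, and we use it as Bender--Knuth moves are used by Gasharov~\cite{Ga} and Stembridge~\cite{St}. A Littlewood--Richardson rule for a different Temperley--Lieb model is due to Nguyen and Pylyavskyy~\cite{NP}. The special spectral parameters of Section~\ref{sec:deco} are suggested by the integrand of~\cite[Section 4.2]{F}.

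\medskip

Section~\ref{sec:defi} fixes the notation and Section~\ref{sec:conj} states the results. Section~\ref{sec:multi} recalls the qKZ equation and expresses its solution by tilings. Positivity in $\tau$ is proved in Section~\ref{sec:pos}, the factorization in Section~\ref{sec:deco}, and the theorem on roots in Section~\ref{sec:mult}. Two technical proofs are placed in the appendix.

\section{Definitions}\label{sec:defi}

\subsection{Matchings}
A \emph{matching} $\pi$ of size $|\pi|=n$ is a noncrossing partition of $\{1,\dots,2n\}$ into pairs, called arches. We identify it with its parenthesis word. If the opening parentheses are at $a_1<\dots<a_n$, we put $d(\pi)=\sum_i(a_i-i)$. We write $(\pi)_p$ for $\pi$ surrounded by $p$ nested arches, and $()_n$ for $n$ nested arches. The rotation $\rho(\pi)$ is obtained by moving the first point to the last position.

The operator $e_j$ creates the arch $\{j,j+1\}$ and joins the former partners of $j$ and $j+1$. If this arch is already present, $e_j$ multiplies by $\tau$.

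\begin{defi}
Let $0\le p\le n$. The first $p$ and the last $p$ points are \emph{outer}, and the others are \emph{inner}. The number of arches of $\pi$ joining an inner point to an outer point is denoted by $2m_p(\pi)$. We set $m_p(\pi)=0$ for all other integers $p$, and $m(\pi)=\sum_pm_p(\pi)$.
\end{defi}

If $m_p(\pi)=0$ we write $\pi=\alpha\circ\beta$, where $\alpha$ and $\beta$ are the matchings of the outer and inner points. One has $m(\pi)\equiv d(\pi)\pmod 2$ by~\cite[Proposition 3.3]{FN}.

A \emph{partial matching} $\omega$ consists of noncrossing arches and of $K$ \emph{free} points, none of which lies under an arch. In its word, free points are written as closing parentheses. Putting $K$ opening parentheses in front gives a matching $\bar\omega$.

\subsection{Matchings with nested arches}
An FPL configuration of size $n$ is a subgraph of the $n\times n$ grid which has degree two at each vertex and uses every second external edge. Its paths define a matching, and $A_\pi$ counts the configurations with matching $\pi$. The polynomials $\psi_\pi(\tau)$ are defined in Section~\ref{sec:qKZ}. They satisfy $\psi_\pi(1)=A_\pi>0$, by~\cite{CS} and the Perron--Frobenius theorem.

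Let $\psi_\pi(\tau,t)$ be the polynomial with $\psi_\pi(\tau,p)=\psi_{(\pi)_p}(\tau)$ for all integers $p\ge0$. We put
\[
A_\pi(t)=\psi_\pi(1,t),\qquad g_\pi(\tau)=\psi_\pi(\tau,-|\pi|).
\]

\subsection{Tilings}
We consider regions made of unit squares. The square $(i,j)$ lies in row $i$, counted from the top, and column $j$, counted from the left. A \emph{tiling} $T$ puts in each square one of two tiles:
\[
0=\tilezero\ \ (\text{north--west, south--east}),\qquad
1=\tileone\ \ (\text{north--east, south--west}).
\]
The midpoints of the boundary edges are the \emph{legs}. The paths of $T$ pair the legs, and this pairing is the \emph{connectivity} of $T$. We write $\ell(T)$ for the number of closed loops and $|T|$ for the number of tiles $1$.

\section{Conjectures and results}\label{sec:conj}

\subsection{Integer roots}
\begin{conj}[{\cite[Conjecture 3.5]{FN}}]\label{conj:roots}
The polynomial $A_\pi(t)$ is the product of $\prod_p(t+p)^{m_p(\pi)}$ and a polynomial without real roots.
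\end{conj}

The main result of~\cite{F} is that, for $0<p<|\pi|$,
\begin{equation}\label{eq:fonseca}
\psi_\pi(\tau,-p)=\begin{cases}0&\text{if }m_p(\pi)>0,\\
g_\alpha(\tau)\,\psi_\beta(\tau)&\text{if }\pi=\alpha\circ\beta,\ |\alpha|=p.\end{cases}
\end{equation}
Theorem~\ref{thm:lead} below extends~\eqref{eq:fonseca} to the coefficient of $(t+p)^{m_p(\pi)}$. It leads to our main result.

\begin{thm}\label{thm:main}
For every matching $\pi$ of size $n$ there is $Q_\pi\in\mathbb Q[\tau,t]$ such that
\[
\psi_\pi(\tau,t)=Q_\pi(\tau,t)\prod_{p=1}^{n-1}(t+p)^{m_p(\pi)},
\]
and the following hold.
\begin{enumerate}
\item[(a)] $Q_\pi(1,t)>0$ for every integer $t$. In particular, for every integer $p$, the multiplicity of $-p$ as a root of $A_\pi(t)$ is exactly $m_p(\pi)$.
\item[(b)] $Q_\pi(\tau,t)>0$ for $0<\tau\le1$ and every integer $t\ge-n$.
\item[(c)] $Q_\pi(\tau,t)=c_\pi\tau^{m(\pi)}+O(\tau^{m(\pi)+1})$, where $c_\pi>0$ does not depend on $t$.
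\end{enumerate}
\end{thm}

By (c), no value of $t$ makes $Q_\pi(\tau,t)$ vanish identically in $\tau$. Thus Conjecture~\ref{conj:roots} holds in full for $\psi_\pi(\tau,t)$, viewed as a polynomial in $t$ with coefficients in $\mathbb Q[\tau]$.

\subsection{Positivity}
\begin{thm}\label{thm:pos}
For every matching $\pi$, both $\psi_\pi(\tau)$ and $(-1)^{d(\pi)}g_\pi(\tau)$ are nonzero polynomials with nonnegative integer coefficients.
\end{thm}

The objects being counted are described in~\eqref{eq:psicount} and~\eqref{eq:gcount}. As a consequence, the signed sum rule of~\cite[Theorem 2.6]{F} takes its conjectured form
\[
\sum_{|\pi|=n}|g_\pi(1)|=\sum_{|\pi|=n}A_\pi .
\]

\section{Multivariate solutions of the loop model}\label{sec:multi}

\subsection{The qKZ equation}\label{sec:qKZ}
Write $\tau=-q-q^{-1}$, with $q$ generic, and put
\[
\br ab=\frac{qa-q^{-1}b}{q-q^{-1}},\qquad R_j(a,b)=1+\frac{b-a}{qb-q^{-1}a}\,e_j .
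\]
The operators $R_j$ satisfy the Yang--Baxter equation. Let $z^{(j)}$ denote $z=(z_1,\dots,z_{2n})$ with $z_j$ and $z_{j+1}$ exchanged. We use the following facts from~\cite[Section 3.1]{DZ}; see also~\cite[Section 3]{F}. There is a vector $\Psi(z)=\sum_{|\pi|=n}\Psi_\pi(z)\,\pi$ with polynomial components such that
\begin{gather}
\Psi(z^{(j)})=\frac{\br{z_{j+1}}{z_j}}{\br{z_j}{z_{j+1}}}\,R_j(z_j,z_{j+1})\Psi(z)\qquad(1\le j<2n),\label{eq:exc}\\
\Psi_{\rho(\pi)}(z_2,\dots,z_{2n},q^6z_1)=q^{3(n-1)}\Psi_\pi(z),\label{eq:rot}\\
\Psi_{()_n}(z)=\prod_{1\le i<j\le n}\br{z_i}{z_j}\prod_{n<i<j\le2n}\br{z_i}{z_j},\label{eq:base}\\
\Psi_\pi(\rep{(q^{-1})}n,\rep qn)=0\qquad\text{if }\pi\ne()_n.\label{eq:special}
\end{gather}
Here $\rep an$ stands for $n$ copies of $a$. By definition, $\psi_\pi(\tau)=\Psi_\pi(1,\dots,1)$.

If $\{j,j+1\}$ is not an arch of $\pi$, then~\eqref{eq:exc} shows that $\br{z_j}{z_{j+1}}$ divides $\Psi_\pi$. If it is an arch, then~\eqref{eq:exc} reads
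\begin{equation}\label{eq:comp}
\sum_{\pi'\neq\pi:\ e_j\pi'=\pi}\Psi_{\pi'}(z)=\frac{qz_j-q^{-1}z_{j+1}}{z_{j+1}-z_j}\bigl(\Psi_\pi(z^{(j)})-\Psi_\pi(z)\bigr).
\end{equation}
We normalize by setting $\hP=\Psi/\Psi_{()_n}$. Then
\begin{equation}\label{eq:exchat}
\hP(z^{(j)})=R_j(z_j,z_{j+1})\hP(z)\qquad(j\neq n).
\end{equation}

\subsection{A formula in terms of tilings}
Let $\omega$ be a partial matching with $n$ arches and $K$ free points, and put $M=2n+K$. On the rectangle with $n$ rows and $M$ columns, let $D_\omega$ be the following noncrossing connectivity. The north legs carry $\omega$. The first $n$ south legs are joined to the west legs, the next $K$ to the free points, and the last $n$ to the east legs.

For any connectivity $D$ of this rectangle and any rational function $h$, put
\begin{align*}
Z_D(w;z)&=\sum_{T\text{ of connectivity }D}\tau^{\ell(T)}\prod_{T_{ij}=1}\frac1{w_i-z_j}\prod_{T_{ij}=0}\frac1{qw_i-q^{-1}z_j},\\
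I_D(z)&=\oint\!\cdots\!\oint\prod_{i<j}(w_i-w_j)^2\,Z_D(w;z)\prod_{i=1}^nh(w_i)\frac{dw_i}{2\pi\mathrm i}.
\end{align*}
The contours surround $z_1,\dots,z_M$ and no other pole. We write $I_\omega$ for $I_{D_\omega}$. Let $\omega_0$ be the word made of $n$ opening and then $n+K$ closing parentheses.

\begin{prop}\label{prop:tiling}
Let $L\ge0$, and take
\[
h(w)=\prod_{l=1}^{K+L}(q\eta_l-q^{-1}w)\Big/\prod_{l=1}^L(qw-q^{-1}\eta'_l).
\]
Then
\[
\hP_{(\bar\omega)_L}(\eta_{K+L},\dots,\eta_1,z_1,\dots,z_M,\eta'_1,\dots,\eta'_L)=I_\omega(z)/I_{\omega_0}(z).
\]
\end{prop}

This is a variant of the formula announced in~\cite{ZJ}. We prove it in Appendix~\ref{app:tiling}.

\begin{cor}\label{cor:red}
If $z_{2n}=q^4z_1$, the vector $\hP(z_1,\dots,z_{2n})$ is obtained from $\hP(z_2,\dots,z_{2n-1})$ by surrounding each matching with an arch.
\end{cor}

\begin{proof}
If $\{1,2n\}$ is not an arch of $\pi$, then $\Psi_\pi$ is divisible by $\br{z_{2n}}{q^6z_1}$, by~\eqref{eq:rot}, and so it vanishes. For the other components use Proposition~\ref{prop:tiling} with $K=0$. The function $h$ is constant both for $L=1$, $\eta_1'=q^4\eta_1$ and for $L=0$.
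\end{proof}

\subsection{The homogeneous limit}
Let $\lambda_i(T)$ be the number of tiles $1$ in row $i$. For a power series $f(u)$, define
\begin{align*}
Z_\omega(X_1,\dots,X_n)&=\sum_{T\text{ of connectivity }D_\omega}\tau^{\ell(T)}\prod_iX_i^{\lambda_i(T)},\\
\psi_\omega[f]&=\frac1{n!}\operatorname{CT}\Bigl[Z_\omega(u_1^{-1},\dots,u_n^{-1})\prod_{i\ne j}\Bigl(1-\frac{u_i}{u_j}\Bigr)\prod_iu_i^nf(u_i)\Bigr],
\end{align*}
where $\operatorname{CT}$ is the constant term. This is a homogeneous polynomial of degree $n$ in the coefficients of $f$. We use the coordinates
\[
\xi(\eta)=-\frac{q^2\eta-q^{-2}}{q\eta-q^{-1}},\qquad x(\eta')=\frac{\eta'-1}{q-q^{-1}\eta'},
\]
and write $\xi_l=\xi(\eta_l)$, $x_l=x(\eta_l')$. Direct computation gives
\begin{gather}
\xi(1)=x(q^4)=\tau,\qquad \xi(q^{-4})=x(1)=0,\label{eq:values}\\
R_j(1,\eta)=1-(\tau-\xi(\eta))e_j,\qquad R_j(\eta',1)=1-x(\eta')e_j,\label{eq:Rxi}\\
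\frac{q^3\br{q^{-6}\eta'}{\eta}}{\br\eta1\br1{\eta'}}=\xi(\eta)-x(\eta'),\qquad \xi(q^{-6}\eta')=\frac1{\tau-x(\eta')}.\label{eq:cross}
\end{gather}

\begin{cor}\label{cor:hom}
In the setting of Proposition~\ref{prop:tiling},
\[
\hP_{(\bar\omega)_L}(\eta,\rep1M,\eta')=\psi_\omega[f],\qquad f(u)=\prod_{l=1}^{K+L}(1+\xi_lu)\Big/\prod_{l=1}^L(1+x_lu).
\]
In particular $\psi_\pi(\tau,t)=\psi_\pi[(1+\tau u)^t]$.
\end{cor}

\begin{proof}
Put $z_j=1$ and $w=(1-q^{-1}u)/(1-qu)$. Then $(qw-q^{-1})/(w-1)=1/u$. Up to constant factors, $h(w)=f(u)(1-qu)^{-K}$ and $qw-q^{-1}=(1-qu)^{-1}$. The total power of $1-qu_i$ in the integrand is therefore $M-K-2(n-1)-2=0$. Hence $I_\omega$ equals $\psi_\omega[f]$ times a factor independent of $\omega$. Finally $Z_{\omega_0}=\prod X_i^n$ by Step~1 of Appendix~\ref{app:tiling}, so $\psi_{\omega_0}[f]=f(0)^n=1$.
\end{proof}

\section{Positivity in the loop weight}\label{sec:pos}

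\subsection{Exchanging two rows}
A tiling of a strip of two rows is a word in the columns
\[
\lO=\binom00,\qquad\lI=\binom11,\qquad\lU=\binom10,\qquad\lV=\binom01 .
\]
The column $\lU$ joins its two west sides, and $\lV$ joins its two east sides.

\begin{lemma}\label{lem:swap}
On the words that neither begin with $\lU$ nor end with $\lV$, there is an involution which preserves the length, the connectivity and the number of loops, and exchanges the numbers of tiles $1$ in the two rows.
\end{lemma}

\begin{proof}
Mark each letter $\lO$, each letter $\lI$ and each factor $\lV\lU$. The stretches between marks have the form $\lU^a\lV^b$. So the word is, in a unique way, a product of blocks $\lV^a\mathsf x\,\lU^b$ with $\mathsf x\in\{\lO,\lI,\lV\lU\}$. Replace each block by $\lV^b\mathsf x\,\lU^a$. No new mark appears, so this is an involution, and it exchanges the two row sums.

It remains to compare $\lV\mathsf x$ with $\mathsf x\lU$. In both words, the north and south legs of the first column are joined to the upper and lower west legs. Those of the last column are joined to the upper and lower east legs. If $\mathsf x$ is $\lO$ or $\lI$, neither word has a loop. If $\mathsf x=\lV\lU$, each word has one loop and joins the two legs of its middle column.
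\end{proof}

\subsection{A Littlewood--Richardson rule}
For a tiling of the $n\times M$ rectangle, let $\delta_i(c)$ be the number of tiles $1$ in the first $c$ columns of row $i$, minus the same number for row $i+1$.

\begin{defi}
A tiling is \emph{good} if, whenever $\delta_i(c)<0$, we have $c<M$, $\delta_i(c)=-1$ and $\delta_i(c+1)=0$.
\end{defi}

For a good tiling, $\lambda(T)=(\lambda_1(T),\dots,\lambda_n(T))$ is a partition. We write $s_\lambda$ for the Schur polynomials.

\begin{thm}\label{thm:LR}
For every partial matching $\omega$,
\[
Z_\omega(X)=\sum_{T\textup{ good, of connectivity }D_\omega}\tau^{\ell(T)}s_{\lambda(T)}(X).
\]
\end{thm}

\begin{proof}
The connectivity $D_\omega$ joins no two west legs and no two east legs. So a pair of adjacent rows never begins with $\lU$ and never ends with $\lV$. By Lemma~\ref{lem:swap}, $Z_\omega$ is symmetric. Multiplying it by the Vandermonde determinant gives
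\[
Z_\omega(X)\prod_{i<j}(X_i-X_j)=\sum_T\tau^{\ell(T)}\det\bigl(X_j^{\lambda_i(T)+n-i}\bigr)_{i,j}.
\]
It suffices to show that the tilings which are not good contribute zero.

For such a tiling $T$, choose a pair $(c,i)$ violating the definition, with $c$ minimal and then $i$ minimal. Consider any $i'$ with $\delta_{i'}(c)<0$. The pair $(c-1,i')$ is not a violation, so $\delta_{i'}(c-1)\ge0$. Hence $\delta_{i'}(c)=-1$, and column $c$ reads $\lV$ in rows $i',i'+1$. It follows that $c<M$, and that these pairs of rows are disjoint for distinct $i'$.

Since $(c,i)$ is a violation, column $c+1$ does not read $\lU$ in rows $i,i+1$. Apply Lemma~\ref{lem:swap} to the part of these two rows to the right of column $c$. We obtain a tiling $T'$ with the same connectivity and the same number of loops.

The first violation of $T'$ is again $(c,i)$. Indeed, the conditions at earlier columns only involve columns up to $c$. Those at $(c,i')$ with $i'<i$ and $\delta_{i'}(c)<0$ involve rows that were not changed. Finally, column $c+1$ still does not read $\lU$ in rows $i,i+1$.

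Thus $T\mapsto T'$ is an involution. As $\delta_i(c)=-1$, we have $\lambda_i(T')=\lambda_{i+1}(T)-1$ and $\lambda_{i+1}(T')=\lambda_i(T)+1$. So the two determinants are opposite, and the determinant vanishes if $T'=T$.
\end{proof}

\subsection{Consequences}
Define $s_\mu[f]$ by $\prod_{i=1}^nf(u_i)=\sum_\mu s_\mu[f]\,s_\mu(u)$. The orthogonality of Schur polynomials turns Theorem~\ref{thm:LR} into
\begin{equation}\label{eq:schur}
\psi_\omega[f]=\sum_{T}\tau^{\ell(T)}s_{\lambda(T)-(n^n)}[f],
\end{equation}
where $T$ runs over the good tilings of connectivity $D_\omega$ with $\lambda_n(T)\ge n$.

\begin{cor}\label{cor:pos}
Let $\pi$ be a matching of size $n$, and $\omega$ a partial matching with $K$ free points.
\begin{enumerate}
\item[(a)] We have
\begin{equation}\label{eq:psicount}
\psi_\pi(\tau)=\sum_T\tau^{\ell(T)},
\end{equation}
where $T$ runs over the good tilings of the $n\times2n$ rectangle with connectivity $D_\pi$ and $n$ tiles $1$ in each row.
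\item[(b)] The coefficient of $\tau^i$ in $\psi_\pi(\tau,t)$ lies in $\mathbb Q[t]$ and has degree at most $i$.
\item[(c)] If $\tau,\xi_1,\dots,\xi_K>0$, then $\psi_\omega\bigl[\prod_{l=1}^K(1+\xi_lu)\bigr]>0$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (a) is~\eqref{eq:schur} with $f=1$. For (b), note that $s_\mu[(1+\tau u)^t]$ is $\tau^{|\mu|}$ times a rational polynomial in $t$ of degree at most $|\mu|$.

For (c), the dual Cauchy identity gives $s_\mu[\prod(1+\xi_lu)]=s_{\mu'}(\xi)$. So the quantity is a polynomial in $\tau$ and the $\xi_l$ with nonnegative coefficients. It is not zero, since at $\tau=\xi_l=1$ it equals $A_{\bar\omega}$ by Corollary~\ref{cor:hom}.
\end{proof}

For example, when $\pi=()()$ the only tiling in~\eqref{eq:psicount} is $\lI\lV\lU\lO$. It has one loop, and $\psi_\pi(\tau)=\tau$.

\section{Decomposition formula}\label{sec:deco}

In this section $\pi$ has size $n$, we fix $0\le p\le n$ and $k\ge0$, and we put $s=n-p$ and
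\[
f_{p,k}(u)=(1+\tau u)^{-p}\prod_{j=1}^k\frac{1+\xi_ju}{1+x_ju}.
\]
The value $\psi_\pi(\tau,-p)$ corresponds to $k=0$. The extra factors will produce the derivatives in $t$.

\subsection{An L-shaped region}
Let $\Lambda_{p,k}$ be the square of side $p+k$ with its north-west $k\times k$ corner removed. Besides the south and east legs, it has $p$ west legs, $2k$ \emph{corner legs} and $p$ north legs. We number these last three groups clockwise from $1$ to $2(p+k)$, starting at the lowest west leg. For a matching $\alpha$ of size $p+k$, let $E_\alpha$ be the connectivity that pairs them as $\alpha$ does, and joins the south leg of column $j$ to the east leg of row $j$ for all $j$.

A tile $0$ has weight $1$. A tile $1$ in the square $(i,j)$ has weight $-y_{ij}$, where
\[
y_{ij}=\begin{cases}\tau-\xi_j&\text{if }j\le k,\\ x_i&\text{if }i\le k,\\ \tau&\text{otherwise.}\end{cases}
\qquad\qquad
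\begin{tikzpicture}[scale=.5,baseline=30pt]
\draw (0,0) rectangle (6,3); \draw (2.6,3) rectangle (6,5); \draw (2.6,0)--(2.6,3);
\draw[dotted] (0,3)--(0,5)--(2.6,5);
\node at (1.3,4) {$\beta$};
\node at (1.3,1.5) {$\tau-\xi_j$}; \node at (4.3,4) {$x_i$}; \node at (4.3,1.5) {$\tau$};
\node[left] at (0,1.5) {$p$}; \node[left] at (0,4) {$k$};
\end{tikzpicture}
\]
Let $\operatorname{wt}(T)$ be the product of these weights, and put
\[
F_\alpha(\xi,x)=\sum_{T\text{ of connectivity }E_\alpha}\tau^{\ell(T)}\operatorname{wt}(T).
\]

A matching $\beta$ of size $s+k$ can be drawn in the missing corner. Its first $k$ points are attached to the tops of columns $k,\dots,1$, and its last $k$ points to the left ends of rows $1,\dots,k$. Together with a tiling $T$, this gives $\ell(T,\beta)$ loops and a matching $T*\beta$. The points of $T*\beta$ are, in clockwise order, the south legs, the west legs, the $2s$ middle points of $\beta$, the north legs and the east legs.

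\begin{prop}\label{prop:network}
With $\eta=(\eta_k,\dots,\eta_1)$ and $\eta'=(\eta'_1,\dots,\eta'_k)$,
\[
\psi_\pi[f_{p,k}]=\sum_{T*\beta=(\pi)_{p+k}}\tau^{\ell(T,\beta)}\operatorname{wt}(T)\;\hP_\beta(\eta,\rep1{2s},\eta').
\]
\end{prop}

\begin{proof}
Consider the vectors
\begin{align*}
V_1&=\hP\bigl(\rep{(q^{-4})}p,\eta,\rep1{2n},\eta',\rep{(q^4)}p\bigr),\\
V_2&=\hP\bigl(\rep1p,\rep{(q^{-4})}p,\eta,\rep1{(2n-p)},\eta',\rep{(q^4)}p\bigr),\\
V_3&=\hP\bigl(\rep{(q^{-4})}p,\eta,\rep1{(2n-p)},\eta'\bigr),\\
V_4&=\hP\bigl(\rep{(q^{-4})}p,\eta,\rep1{2s},\eta',\rep1p\bigr),\\
V_5&=\hP\bigl(\eta,\rep1{2s},\eta'\bigr).
\end{align*}
For generic parameters no denominator~\eqref{eq:base} vanishes, here or in the intermediate steps. By Corollary~\ref{cor:hom} and~\eqref{eq:values}, $\psi_\pi[f_{p,k}]$ is the component $(\pi)_{p+k}$ of $V_1$.

To pass from $V_2$ to $V_1$, move the first $p$ parameters across the next $p+k$. As $p\le n$, all exchanges take place in the left half. By~\eqref{eq:exchat} and~\eqref{eq:Rxi}, $V_1=BV_2$, where $B$ is a product of $p(p+k)$ factors $1-(\tau-\xi)e$. Here $\xi=\xi_j$ when $\eta_j$ is crossed, and $\xi=0$ when $q^{-4}$ is crossed.

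In the same way $V_3=B'V_4$, where $B'$ is a product of $pk$ factors $1-x_ie$. By Corollary~\ref{cor:red}, $V_2$ is $V_3$ surrounded by $p$ arches, and $V_4$ is $V_5$ surrounded by $p$ arches.

Draw each factor as a square where the trajectories of two parameters cross, with tile $0$ for the identity and tile $1$ for $e$. In $B$, the parameters $1$ run along rows $k+1,\dots,k+p$, while $\eta_1,\dots,\eta_k,q^{-4},\dots,q^{-4}$ run along columns $1,\dots,k+p$. In $B'$, the parameters $\eta'_1,\dots,\eta'_k$ run along rows $1,\dots,k$, and the parameters $1$ along columns $k+1,\dots,k+p$.

The $p$ arches around $V_5$ glue the south side of the second block to the north side of the first. The $p$ arches around $V_3$ lead from the east side of the first block to the last $p$ points. The resulting picture is $\Lambda_{p,k}$ with $V_5$ in its corner.
\end{proof}

\subsection{The factorization}
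Suppose that $k=m_p(\pi)$. Let $\alpha$ be the matching of size $p+k$ obtained by erasing the arches of $\pi$ between inner points. Let $\omega$ be the partial matching induced by $\pi$ on the inner points. It has $s-k$ arches and $2k$ free points.

\begin{thm}\label{thm:dec}
If $k<m_p(\pi)$, then $\psi_\pi[f_{p,k}]=0$. If $k=m_p(\pi)$, then
\[
\psi_\pi[f_{p,k}]=\prod_{i,j=1}^k(\xi_j-x_i)\cdot F_\alpha(\xi,x)\cdot\psi_\omega\Bigl[\prod_{j=1}^k(1+\xi_ju)(\tau-x_j+u)\Bigr].
\]
\end{thm}

\begin{proof}
In Proposition~\ref{prop:network}, the inner points of $\pi$ are the middle points of $\beta$. A path from one of them to an outer point must use one of the $2k$ corner legs. This proves the first claim.

If $k=m_p(\pi)$, each corner leg is used by exactly one such path, and each such path uses exactly one corner leg. So $\beta$ is determined: it agrees with $\omega$ on the middle points, and joins the free points to its $2k$ extreme points. The condition on $T$ is then that its connectivity be $E_\alpha$, and $\ell(T,\beta)=\ell(T)$. Hence $\psi_\pi[f_{p,k}]=F_\alpha\,\hP_\beta(\eta,\rep1{2s},\eta')$.

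Moving the last $k$ points of $\beta$ to the front gives $\bar\omega$. Put $N=s+k$ and $\zeta=(q^{-6}\eta',\eta,\rep1{2s})$. By~\eqref{eq:rot},
\[
\hP_\beta(\eta,\rep1{2s},\eta')=\frac{q^{3k(N-1)}\Psi_{()_N}(\zeta)}{\Psi_{()_N}(\eta,\rep1{2s},\eta')}\;\hP_{\bar\omega}(\zeta).
\]
By~\eqref{eq:base} and~\eqref{eq:cross}, the fraction equals
\[
\prod_{i,j}\frac{q^3\br{q^{-6}\eta_i'}{\eta_j}}{\br{\eta_j}1\br1{\eta'_i}}\prod_i\left(\frac{q^3\br{q^{-6}\eta'_i}1}{\br1{\eta_i'}}\right)^{s-k}
=\prod_{i,j}(\xi_j-x_i)\prod_i(\tau-x_i)^{s-k}.
\]
By Corollary~\ref{cor:hom} and~\eqref{eq:cross},
\[
\hP_{\bar\omega}(\zeta)=\psi_\omega\Bigl[\prod_j(1+\xi_ju)\Bigl(1+\frac u{\tau-x_j}\Bigr)\Bigr].
\]
As $\psi_\omega[f]$ is homogeneous of degree $s-k$ in $f$, the formula follows. Both sides are polynomials in $\tau,\xi,x$, so it holds for all values of the parameters.
\end{proof}

\subsection{The sign of the outer factor}
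Order the squares row by row from the top, each row from left to right. Call a tiling \emph{reduced} if there is no square whose north and west sides are joined by a path lying in earlier squares.

\begin{lemma}\label{lem:sign}
Give the tile $1$ in each square $v$ of $\Lambda_{p,k}$ an arbitrary weight $-y_v$. Let $E$ be the connectivity of some tiling, and let $m$ be the minimum of $|T|$ over the tilings of connectivity $E$. Put $F=\sum\tau^{\ell(T)}\operatorname{wt}(T)$, summed over these tilings.
\begin{enumerate}
\item[(a)] If all $y_v=\tau$, then $F=\sum(-\tau)^{|T|}$, summed over the reduced tilings of connectivity $E$. These all satisfy $|T|\equiv m\pmod2$, and they include those with $|T|=m$.
\item[(b)] If $0<y_v\le\tau\le1$ for all $v$, then $(-1)^mF>0$.
\end{enumerate}
The same holds if the corner is put back and kept filled with tiles $0$.
\end{lemma}

\begin{proof}
We use two orders on the squares. The first is the order above, in which the north and west sides of a square face earlier squares. The second goes column by column from the left, each column from bottom to top, so that the west and south sides face earlier squares. In either order, call a square \emph{critical} if these two sides are joined by a path lying in earlier squares.

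Every loop is closed at its last square, which is critical. At a critical square one tile closes a loop: tile $0$ in the first order, and tile $1$ in the second. The other tile closes no loop and gives the same connectivity to the part built so far. So changing the tile of a critical square changes neither the final connectivity nor the set of critical squares. The tilings therefore fall into classes, within which the tiles of the critical squares are chosen freely.

A tiling with $|T|=m$ has no loop, since otherwise the second order would provide a tile $1$ that can be changed to $0$. Next, join the legs outside the region by a fixed noncrossing pairing. Changing one tile then changes the number of closed curves by exactly one. Hence
\begin{equation}\label{eq:parity}
|T|+\ell(T)\equiv m\pmod 2\qquad\text{for every $T$ of connectivity $E$.}
\end{equation}

(a) In the first order, a critical square contributes the factor $\tau-y_v=0$ to the weight of its class. Only the reduced tilings remain. They have no loop, so~\eqref{eq:parity} gives their parity. A tiling with $|T|=m$ is reduced, because a tile $0$ in a critical square would close a loop, and a tile $1$ could be changed to $0$.

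(b) In the second order, a critical square contributes $1-\tau y_v$. The member of a class with tiles $0$ in all critical squares has no loop. By~\eqref{eq:parity}, $(-1)^mF$ is therefore a sum of products of factors $y_v$ and $1-\tau y_v$, all nonnegative. When all $y_v=\tau$ the sum is positive by (a), so one of the products is positive. This product stays positive when the $y_v$ decrease within $(0,\tau]$.

Finally, suppose that the corner is filled with tiles $0$. In the first order no corner square is critical, since its west side is a leg or leads directly to a later square. In the second order a tile $0$ never closes a loop, so a corner square just contributes $1$. The argument is otherwise unchanged.
\end{proof}

To apply the lemma we need tilings to exist.

\begin{lemma}\label{lem:exist}
Let $\alpha$ be a matching of size $N$.
\begin{enumerate}
\item[(a)] The square $\Lambda_{N,0}$ has tilings of connectivity $E_\alpha$, and the minimum of $|T|$ among them is $m(\alpha)$. If $\alpha=\alpha'\circ()_k$, some minimal tiling has only tiles $0$ in its first $k$ columns.
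\item[(b)] If no arch of $\alpha$ joins two of its $2k$ central points, then $\Lambda_{N-k,k}$ has a tiling of connectivity $E_\alpha$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:exist}.

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
The statement on $\psi_\pi(\tau)$ follows from~\eqref{eq:psicount} and $\psi_\pi(1)>0$. Theorem~\ref{thm:dec} with $p=n$ and $k=0$ gives $g_\pi(\tau)=F_\pi$. By Lemma~\ref{lem:sign}(a),
\begin{equation}\label{eq:gcount}
g_\pi(\tau)=\sum_T(-\tau)^{|T|},
\end{equation}
where $T$ runs over the reduced tilings of the $n\times n$ square with connectivity $E_\pi$. By Lemmas~\ref{lem:sign}(a) and~\ref{lem:exist}(a), the least exponent that occurs is $m(\pi)$, and all exponents have the parity of $m(\pi)$. This is also the parity of $d(\pi)$.
\end{proof}

\section{Multiplicity of the roots}\label{sec:mult}

\subsection{The first nonzero Taylor coefficient}
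\begin{thm}\label{thm:lead}
Let $0\le p\le|\pi|$ and $k=m_p(\pi)$, and let $\alpha,\omega$ be as in Theorem~\ref{thm:dec}. Then
\[
\psi_\pi(\tau,t)=C_{\pi,p}(\tau)\,(t+p)^k+O\bigl((t+p)^{k+1}\bigr),
\]
where
\[
C_{\pi,p}(\tau)=\frac{(-1)^{\binom k2}}{k!}\int_{[0,\tau]^k}\prod_{i<j}(x_i-x_j)^2\;F_\alpha(x,x)\;\psi_\omega\Bigl[\prod_{j=1}^k(1+x_ju)(\tau-x_j+u)\Bigr]dx .
\]
Moreover $C_{\pi,p}(\tau)\ne0$ for $0<\tau\le1$.
\end{thm}

\begin{proof}
The quantity $\psi_\pi[f]$ depends linearly on $\prod_if(u_i)$, and on only finitely many of its coefficients. Differentiating $\prod_i(1+\tau u_i)^t$ with respect to $t$ multiplies it by
\[
\sum_i\log(1+\tau u_i)=\int_0^\tau\frac{\partial}{\partial\xi}\prod_i\frac{1+\xi u_i}{1+xu_i}\bigg|_{\xi=x}dx .
\]
Hence, for every $l\ge0$,
\[
\frac{\partial^l\psi_\pi}{\partial t^l}(\tau,-p)=\int_{[0,\tau]^l}\frac{\partial^l\psi_\pi[f_{p,l}]}{\partial\xi_1\cdots\partial\xi_l}\bigg|_{\xi=x}dx .
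\]
By Theorem~\ref{thm:dec} this vanishes for $l<k$. For $l=k$ the derivatives must fall on the $k$ factors $\xi_j-x_j$. The remaining factors $\xi_j-x_i$ give $(-1)^{\binom k2}\prod_{i<j}(x_i-x_j)^2$, and the formula follows.

Now let $0<\tau\le1$ and $0<x_j<\tau$. The factor $\psi_\omega$ is positive by Corollary~\ref{cor:pos}(c), applied to the $2k$ parameters $x_j$ and $1/(\tau-x_j)$. All the $y_{ij}$ lie in $(0,\tau]$. So $F_\alpha(x,x)$ is nonzero, with a sign independent of $x$, by Lemmas~\ref{lem:exist}(b) and~\ref{lem:sign}(b). The integral is therefore nonzero.
\end{proof}

For $k=0$ we have $F_\alpha=g_\alpha(\tau)$, and we recover~\eqref{eq:fonseca}. As an example with $k=1$, take $\pi=()()()$ and $p=1$. Then $F_\alpha=1$, and $\psi_\omega[f]$ is the coefficient of $u$ in $f$. Thus
\[
C_{\pi,1}(\tau)=\int_0^\tau\bigl(1+x(\tau-x)\bigr)dx=\tau+\frac{\tau^3}6 .
\]
This agrees with
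\begin{equation}\label{eq:example}
\psi_{()()()}(\tau,t)=\tau(t+1)\Bigl(1+\frac{\tau^2}6(t+2)(2t+3)\Bigr).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}
Put $m=m(\pi)$ and $P(t)=\prod_p(t+p)^{m_p(\pi)}$, a polynomial of degree $m$. By Theorem~\ref{thm:lead}, $P(t)$ divides $\psi_\pi(\tau,t)$ in $\mathbb Q[\tau,t]$.

(c) The coefficient of $\tau^i$ in $\psi_\pi(\tau,t)$ is a multiple of $P(t)$, and has degree at most $i$ by Corollary~\ref{cor:pos}(b). So it is zero for $i<m$, and equals $c_\pi P(t)$ for $i=m$, with $c_\pi$ constant. By~\eqref{eq:gcount}, the coefficient of $\tau^m$ in $\psi_\pi(\tau,-n)$ is nonzero and has sign $(-1)^m$. This is also the sign of $P(-n)$, so $c_\pi>0$.

(b) For integers $t\ge0$ the claim follows from Theorem~\ref{thm:pos}. For $0\le p\le n$, Theorem~\ref{thm:lead} shows that $Q_\pi(\tau,-p)$ does not vanish on $0<\tau\le1$. It is positive for small $\tau$ by (c), hence positive on the whole interval.

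(a) It remains to treat $t=-n-k$ with $k\ge1$. Apply Proposition~\ref{prop:network} with $p=n$, $\eta_j=q^{-4}$ and $\eta'_j=q^4$. Then $f_{n,k}=(1+\tau u)^{-n-k}$, and all $y_{ij}$ equal $\tau$.

Now let $q=e^{2\pi\mathrm i/3}$, so that $\tau=1$, $\eta_j=q^{-1}$ and $\eta_j'=q$. The denominator $\Psi_{()_k}(\eta,\eta')$ is nonzero there, and~\eqref{eq:special} shows that $\hP(\eta,\eta')$ is the single matching $()_k$. Drawing $()_k$ in the corner amounts to filling the corner with tiles $0$. So $A_\pi(-n-k)$ is the total weight of the tilings of the square of side $n+k$ with such a corner and with connectivity $E_\alpha$, where $\alpha=\pi\circ()_k$.

By Lemma~\ref{lem:exist}(a) such tilings exist, and their least number of tiles $1$ is $m(\alpha)=m$. Lemma~\ref{lem:sign} gives $(-1)^mA_\pi(-n-k)>0$. Since $P(-n-k)$ has sign $(-1)^m$, we conclude that $Q_\pi(1,-n-k)>0$.\qed

\section{Further questions}

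\subsection{The remaining conjectures}
What is left of Conjecture~\ref{conj:roots} is to show that $Q_\pi(1,t)$, which is positive at all integers, stays positive between them. A proof will have to use the size of $\tau$, since the polynomial~\eqref{eq:example} has extra real roots for $\tau^2\ge48$. The positivity of the coefficients of $A_\pi(t)$ in $t$~\cite[Conjecture 3.12]{FN} also remains open.

\subsection{Bijections}
By~\eqref{eq:psicount} and~\cite{CS}, the good tilings of connectivity $D_\pi$ with $n$ tiles $1$ in each row are as numerous as the FPL configurations with matching $\pi$. A bijection between the two would give a new proof of the Razumov--Stroganov correspondence, together with a statistic on FPL configurations that accounts for $\tau$.

\appendix
\section{Proof of two technical results}

\subsection{Proof of Proposition~\ref{prop:tiling}}\label{app:tiling}
Up to a scalar, the square $(i,j)$ in $Z_D(w;z)$ is the operator $R(z_j,w_i)$, with tile $1$ in the role of the identity. The Yang--Baxter equation lets us pass an operator $R$ through two adjacent rows, or through two adjacent columns. On a side where $D$ joins no two legs, only the identity term of this operator contributes. We get the two usual consequences.
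\begin{itemize}
\item If $D$ joins no two west legs and no two east legs, then $Z_D$ is symmetric in $w$.
\item On the connectivities that join no two south legs, the functions $J_D=I_D\prod_{i<j}\br{z_i}{z_j}$ satisfy~\eqref{eq:exc}, with $e_j$ acting on the north legs. Hence they satisfy~\eqref{eq:comp}.
\end{itemize}
We write $J_\omega=J_{D_\omega}$, and show that $\Psi_{(\bar\omega)_L}(\eta,z,\eta')=S\,J_\omega(z)$, where $S$ is symmetric in $z$ and independent of $\omega$.

\smallskip\noindent\emph{Step 1: the case $\omega=\omega_0$.}
Let $T$ have connectivity $D_{\omega_0}$. Suppose that $c\le n$ and that the columns before $c$ contain only tiles $1$. The north and west sides of column $c$ then lead to north legs among $1,\dots,c$ and to west legs. No two of these are paired in $D_{\omega_0}$. The highest tile $0$ of column $c$ would join two of them, so there is no such tile.

Thus the first $n$ columns contain only tiles $1$. The mirror argument, starting from the east, shows that the other columns contain only tiles $0$. This tiling has connectivity $D_{\omega_0}$ and no loop. Taking residues,
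\[
I_{\omega_0}=\pm\,n!\prod_{i\le n}h(z_i)\Big/\prod_{i\le n<j}(qz_i-q^{-1}z_j).
\]
Comparison with~\eqref{eq:base} proves the claim for $\omega_0$, with $S$ equal to $\prod_{j\le M}\prod_{l\le L}\br{z_j}{\eta_l'}$ times a factor independent of $z$.

\smallskip\noindent\emph{Step 2: a vanishing property.}
Suppose that $D$ joins no two south legs, no two west legs and no two east legs, and that it joins a west leg to a north leg. We claim that $I_D=0$.

The integral is a sum of residues at $w_i=z_{j_i}$, where the $j_i$ are distinct because of the Vandermonde factor. By symmetry in $w$ we may assume $j_1<\dots<j_n$. Only tilings with $T_{i,j_i}=1$ for all $i$ contribute to this residue.

We show, from the bottom row upwards, that the south sides of $(i,1),\dots,(i,j_i)$ lead to south legs and that these squares hold tiles $1$. The first assertion is clear for $i=n$. It implies the second, since a tile $0$ followed by a tile $1$ would join two south legs. The north sides of $(i,1),\dots,(i,j_i-1)$ then lead to south legs, which gives the first assertion for row $i-1$. It follows that every west leg is joined to a south leg, a contradiction.

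\smallskip\noindent\emph{Step 3: induction on $d(\bar\omega)$.}
If $\omega\ne\omega_0$, its word has a factor ``$)($'' at some positions $j,j+1$. Replace it by ``$()$'' to get $\omega^-$. The arch $\{j,j+1\}$ of $\omega^-$ lies under another arch of $\overline{\omega^-}$. Apply~\eqref{eq:comp} at this arch, both to $\Psi_{(\overline{\omega^-})_L}$ and to $S\,J_{\omega^-}$. The right-hand sides agree by induction.

In both cases, the terms on the left are obtained by cutting another arc that borders the face just outside $\{j,j+1\}$, and attaching its two ends to $j$ and $j+1$. In $(\overline{\omega^-})_L$, these arcs are arches of $\omega^-$ or arches ending at its free points. Cutting the one that covers $\{j,j+1\}$ gives $\omega$. Cutting any other gives some $\omega'$ with $d(\overline{\omega'})<d(\overline{\omega^-})$.

In $D_{\omega^-}$, the face is bordered by the same arches and by the lines issued from the same free points, and these give the same partial matchings. It is not bordered by an arc from the east side, because $\{j,j+1\}$ lies under an arch of $\omega^-$ or to the left of a free point. It may also be bordered by the arc from the top west leg. Cutting that arc joins a west leg to a north leg, so this term is zero by Step~2.

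All terms other than that of $\omega$ thus agree by induction, and the claim follows for $\omega$. Dividing by the case $\omega_0$ completes the proof.\qed

\subsection{Proof of Lemma~\ref{lem:exist}}\label{app:exist}
(a) Give level $i+j-1$ to the north and west sides of the square $(i,j)$, and level $i+j$ to its south and east sides. The west leg of row $i$ and the north leg of column $i$ then have level $i$. So $2m(\alpha)$ is the sum, over the arches of $\alpha$, of the differences of level between their ends. The arcs of a tile $0$ preserve the level, and the two arcs of a tile $1$ change it by one. Hence $|T|\ge m(\alpha)$.

We attain this bound by induction on $N$; the construction is a form of the Jones normal form in the Temperley--Lieb algebra~\cite{J}. If $\{N,N+1\}$ is an arch of $\alpha$, put $a=0$. Otherwise $\alpha$ joins the west legs of two adjacent rows $a,a+1$, and we take $a$ minimal. Put tiles $1$ in the squares $(1,1),\dots,(a,1)$, and tiles $0$ in the rest of the first column and of the last row.

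This creates the chosen arch and joins the south leg of column $N$ to the east leg of row $N$. What remains is the same problem on a square of side $N-1$, for the matching $\alpha^-$ obtained by erasing that arch. It suffices to show that $m(\alpha^-)=m(\alpha)-a$.

If $a=0$, all remaining points go down one level and the equality is clear. If $a\ge1$, then relative to this common shift, the north leg of column $1$ is raised by $1$ and the west legs of rows $i<a$ are raised by $2$. By the choice of $a$, none of these points are paired with each other. The partner of the first has level at least $2$.

The partner of the west leg of row $i<a$ has level at least $i+2$. Indeed, it is either a west leg below row $a+1$, or the north leg of a column $j$. In the latter case the rows above $i$ are also joined to north legs, so $j\ge i$. Moreover $j\equiv i\pmod2$, and $j=i$ would force $a=0$.

The erased arch has level difference $1$. So the sum of the differences drops by $1+1+2(a-1)=2a$, as required. If $\alpha=\alpha'\circ()_k$, the first $k$ steps have $a=0$, which gives the last assertion.

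(b) Take a tiling of the whole square with connectivity $E_\alpha$. The paths from the $2k$ central points must all leave the $k\times k$ corner. There are only $2k$ corner legs, so each path leaves exactly once, and they do so in order. The restriction of the tiling to $\Lambda_{N-k,k}$ therefore has connectivity $E_\alpha$.\qed

\end{document}
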